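# Orthogonal range searches in random point search trees of any dimension: the limit field and the exact order of the error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of orthogonal range queries in a quadtree built from $n$ uniform points of $[0,1]^d$, for any $d\ge2$. After centering and rescaling, the cost converges to a continuous random field, uniformly over all query boxes, almost surely and in every $L^p$. This proves a conjecture of Broutin and Sulzbach, who obtained convergence in probability for $d=2$. We also give a finite expansion of the cost whose uniform remainder has exact order $n^{2^{1-1/d}-1}$. Analogous results hold for partial match queries with any number of specified coordinates, which answers a question of Curien, and for $k$-d trees.

## 1 Introduction

### 1.1 Quadtrees and range queries

Quadtrees [12] and $k$-d trees [1] extend binary search trees to multidimensional data. One of their main uses is to report the data lying in an axis-parallel box. We treat quadtrees first and return to $k$-d trees in Section 7.

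Fix $d\ge2$ and let $X_1,X_2,\dots$ be independent and uniform in $[0,1]^d$. The root stores $X_1$, whose coordinates cut the cube into $2^d$ boxes. The later points are inserted recursively in these boxes. Nodes are indexed by $\mathbb T=\bigcup_{k\ge0}(\{0,1\}^d)^k$, and $|v|$ is the generation of $v$. The node $v$ has a cell $Q_v=\prod_iQ_v^i$ of volume $|Q_v|$, and it eventually stores a point $X_v\in Q_v$. The intervals $Q_v^i$ have the form $[l,r)$, closed when $r=1$. Let $T_n$ be the set of nodes storing $X_1,\dots,X_n$.

Let $I$ be the compact set of boxes $B=\prod_i[a_i,b_i]\subseteq[0,1]^d$, degenerate ones included. The cost and the output size of the query $B$ are
$$O_n(B)=\#\{v\in T_n:Q_v\cap B\ne\emptyset\},\qquad N_n(B)=\#\{j\le n:X_j\in B\}.$$
For $S\subseteq\{1,\dots,d\}$ put $Q_v^S=\prod_{i\in S}Q_v^i$. A *partial match query* specifies the coordinates $x\in[0,1]^S$ and has cost $C_n^S(x)=\#\{v\in T_n:x\in Q_v^S\}$.

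We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm.

### 1.2 Earlier work on the cost of queries

For $1\le s\le d$ set
$$\phi_s(z)=\frac{2^d}{(z+2)^s(z+1)^{d-s}},$$
and let $\beta_s\in[0,1)$ solve $\phi_s(\beta_s)=1$. Then $\beta_1>1/2$ and $\beta_d=0$.

**Random partial match queries.** If $s<d$ coordinates are specified at random, the mean cost is asymptotic to a positive multiple of $n^{\beta_s}$. This is due to Flajolet and Puech [14] for $k$-d trees and to Flajolet, Gonnet, Puech and Robson [13] for quadtrees. Chern and Hwang [6] found the constants for quadtrees. See [17] for a recent treatment of the mean, and [18] for limit laws in an idealized model.

**Fixed partial match queries.** For $d=2$, Curien and Joseph [8] found the asymptotic mean, and Broutin, Neininger and Sulzbach [3] proved a functional limit law. Curien [7] obtained almost sure convergence at each point and uniform convergence in probability. He asked whether the uniform convergence is almost sure. In higher dimensions, Duch, Lau and Martínez [9, 10] identified the leading term of the mean, under the assumption that the rescaled mean converges.

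**Range queries.** Chanzy, Devroye and Zamora-Cura [5] determined the mean cost in $k$-d trees up to constant factors. The closest work to ours is that of Broutin and Sulzbach [4]. For $d=2$ they proved that $n^{-\beta_1}(O_n-n\,\mathrm{Vol})$ converges uniformly, in probability and with all moments. They conjectured the same for every $d$, and noted that even the partial match analogue was unknown for $d\ge3$.

### 1.3 Main results

**Theorem 1.1.** *For every $d\ge2$ there is a continuous random field $\mathcal F$ on $I$ such that, almost surely and in $L^p$ for all $p<\infty$,*
$$\Big\|\frac{O_n-n\,\mathrm{Vol}}{n^{\beta_1}}-\mathcal F\Big\|\longrightarrow0 .$$

To describe the error, define for $1\le s<d$
$$\chi_s(z)=\frac{2^{d-1}}{(z+2)^{s-1}(z+1)^{d-s+1}},$$
and let $\alpha_s\in(0,1)$ solve $\chi_s(\alpha_s)=1$. In particular $\alpha_1=2^{1-1/d}-1$. Let
$$\Lambda_s=\{\lambda\in\mathbb C:\ \phi_s(\lambda)=1,\ \Re\lambda\ge\alpha_s\}.$$
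This finite set contains $\beta_s$, and its other elements have smaller real part.

Say that random variables $\xi_n\ge0$ have *exact order* $n^a$ if $\sup_nn^{-a}\xi_n$ has finite moments of all orders and $\liminf_n n^{-a}\xi_n>0$ almost surely.

**Theorem 1.2.** *There are continuous complex random fields $\mathcal F_\lambda$, $\lambda\in\Lambda_1$, with $\mathcal F_{\beta_1}=\mathcal F$ and with $\|\mathcal F_\lambda\|$ having all moments, such that*
$$\Big\|O_n-N_n-\sum_{\lambda\in\Lambda_1}n^\lambda\mathcal F_\lambda\Big\|\quad\text{has exact order}\quad n^{2^{1-1/d}-1}.$$

**Corollary 1.3.**

1. *The worst case satisfies $n^{-\beta_1}\sup_B\{O_n(B)-n\mathrm{Vol}(B)\}\to\sup_B\mathcal F(B)$, almost surely and in every $L^p$.*
2. *If $d=2$, then $n^{-1/2}(O_n-n\mathrm{Vol}-n^{\beta_1}\mathcal F)$ converges in distribution, for the uniform norm, to the centered Gaussian field with covariance $\mathrm{Vol}(B\cap B')-\mathrm{Vol}(B)\mathrm{Vol}(B')$.*
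3. *If $3\le d\le67$, then $\|O_n-n\mathrm{Vol}-n^{\beta_1}\mathcal F\|$ has exact order $n^{\alpha_1}$.*
4. *For all large $d$, the set $\Lambda_1$ contains non-real $\lambda$, and $\mathbb E\mathcal F_\lambda\not\equiv0$ for these.*

Thus oscillating terms appear in high dimension. A similar phenomenon is known for the number of leaves [16].

Degenerate boxes can be described on their own scale. Put $w(y)=y(1-y)$ and $h_z(x)=\prod_iw(x_i)^{z/2}$, for a vector $x$ of any length. Let $\nu_\lambda$ be the complex measure of total mass one, on a unit cube of the appropriate dimension, with density proportional to $h_{\lambda-1}$. For $\lambda\in\Lambda_s$ set
$$K_{s,\lambda}=\left(\frac{\Gamma(\lambda+2)}{\Gamma(\lambda/2+1)^2}\right)^{s}\frac{\Gamma(-\lambda)}{\phi_s'(\lambda)}\prod_{j\ge1}\frac{1-\phi_s(j)}{1-\phi_s(\lambda+j)}\ \neq0. \tag{1.1}$$

**Theorem 1.4.** *Let $1\le s=|S|<d$. There are continuous random fields $\mathcal Y^S_\lambda(x,R)$, $\lambda\in\Lambda_s$, indexed by points $x\in[0,1]^S$ and closed boxes $R\subseteq[0,1]^{S^c}$, such that*
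$$\sup_{x,R}\Big|O_n(\{x\}\times R)-\sum_{\lambda\in\Lambda_s}K_{s,\lambda}\,n^\lambda\,\mathcal Y_\lambda^S(x,R)\Big|\quad\text{has exact order}\quad n^{\alpha_s}.$$
*Their supremum norms have all moments, and $\mathbb E\mathcal Y^S_\lambda(x,R)=h_\lambda(x)\nu_\lambda(R)$.*

Taking $R=[0,1]^{S^c}$ answers Curien's question in every dimension. It also shows that the convergence assumed in [10] holds.

The range field is a sum over the faces of the box. With $B^{(i)}=\prod_{j\ne i}[a_j,b_j]$,
$$\mathcal F_\lambda(B)=\frac{K_{1,\lambda}}2\sum_{i=1}^d\Big(\mathcal Y_\lambda^{\{i\}}(a_i,B^{(i)})+\mathcal Y_\lambda^{\{i\}}(b_i,B^{(i)})\Big). \tag{1.2}$$
Its mean is therefore explicit. In particular, the function $g$ that [4] defines by an integral equation is the distribution function of the $\mathrm{Beta}(\frac{\beta_1+1}2,\frac{\beta_1+1}2)$ law.

Let $B_v$ denote the closure of the image of $B\cap Q_v$ under the affine rescaling of $Q_v$ to the unit cube.

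**Proposition 1.5.** *Among continuous fields with $\mathbb E\|\mathcal G\|^2<\infty$ and $\mathbb E\mathcal G=\mathbb E\mathcal F$, the field $\mathcal F$ is the unique solution in distribution of*
$$\mathcal G\overset d=\Big(\sum_{|r|=1,\ Q_r\cap B\neq\emptyset}|Q_r|^{\beta_1}\mathcal G^{(r)}(B_r)\Big)_{B\in I}, \tag{1.3}$$
*where the $\mathcal G^{(r)}$ are independent copies of $\mathcal G$, independent of $X_1$.*

Each of the $2d$ face terms in (1.2) solves (1.3) by itself. So one must prescribe the mean function here, and not just one multiplicative constant as in [4, Proposition 1.3].

### 1.4 Strategy of the proof and a combinatorial decomposition

We first reduce to the faces of the box, following [4, Lemma 1.1] and the sliced queries of [11]. Let $Y_n^{i,-}(x,R)$ count the nodes $v\in T_n$ such that $x\in Q_v^i$, $X_{v,i}\le x$, and the other coordinates of $X_v$ lie in $R$. Define $Y_n^{i,+}$ in the same way with $X_{v,i}>x$.

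**Lemma 1.6.** *Almost surely, for all $n$ and $B$,*
$$\Big|O_n(B)-N_n(B)-\sum_{i=1}^d\big(Y_n^{i,-}(a_i,B^{(i)})+Y_n^{i,+}(b_i,B^{(i)})\big)\Big|\le d+4\sum_{|S|=2}\|C_n^S\|.$$

*Proof.* Classify the visited nodes by the set of $i$ with $X_{v,i}\notin[a_i,b_i]$. For each such $i$, the interval $Q_v^i$ contains $a_i$ or $b_i$. The empty set gives $N_n(B)$. The set $\{i\}$ gives the $i$th summand, up to at most one node with $X_{v,i}=a_i$. If the set contains $i\neq j$, then $v$ is counted by $C_n^{\{i,j\}}$ at one of four points. ∎

The main new step is a sharp estimate for the operator describing one cut of an interval (Lemma 2.1). It replaces the couplings of [8, 3], and it can be applied coordinate by coordinate. With a Mellin transform, it gives the mean cost up to $O(n^{\alpha_s})$.

We then write the error as a sum of martingale differences, so the contraction method is not needed. The leading martingale extends the one in [3, 7], itself an analogue of the Malthusian martingale of fragmentation theory [2]. The exponent $\alpha_s$ comes from queries lying on the boundary of a cell. Such queries were studied in [13, 8] for $d=2$.

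### 1.5 Plan of the paper

Section 2 contains the operator estimate and a priori bounds. Sections 3 and 4 treat the mean and the fluctuations of partial match queries. Section 5 restricts the free coordinates to a box. Section 6 proves the main results, and Section 7 extends them to $k$-d trees.

## 2 The recursive partition

### 2.1 Notation

For $x\in Q_v^S$, let $x_v\in[0,1]^S$ be its relative position in $Q_v^S$. We abbreviate $x\in Q_v^S$ to $v\ni x$. The vector $x^{(i)}$ is $x$ without its coordinate $i$. Given $n$, let $n_v$ be the number of points among $X_1,\dots,X_n$ in the interior of $Q_v$, and put $t_v=n|Q_v|$. Almost surely $n_v$ is the size of the subtree of $T_n$ at $v$.

We use two standard properties of the construction.

**(B)** The points falling in the interior of $Q_v$, rescaled, form an i.i.d. uniform sequence which generates the subtree at $v$. A superscript $v$ denotes a quantity computed from this sequence. Explore $\mathbb T$ in breadth-first order, revealing at $v$ the point $X_v$ and the sizes $n_{vr}$ of its children. Just before $v$ is explored, $Q_v$ and $n_v$ are known, and the sequence of $v$ is independent of everything revealed.

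**(P)** For each $v$, the intervals $Q_v^1,\dots,Q_v^d$ are independent. Each arises from $|v|$ successive uniform cuts, keeping the piece prescribed by $v$. In particular
$$\mathbb E\sum_{|v|=k}|Q_v|^\sigma=\Big(\frac2{\sigma+1}\Big)^{dk}. \tag{2.1}$$

All martingale differences below refer to the exploration in (B). For these we use Burkholder's inequality: $\|\sum D_v\|_p\le C_p\|\sum|D_v|^2\|_{p/2}^{1/2}$ for $p\ge2$.

Borrowing notation from random matrix theory, write $\xi_n\prec n^a$ if $\|\xi_n\|_p=O(n^{a+\varepsilon})$ for all $p$ and all $\varepsilon>0$. Equivalently, $\sup_nn^{-a-\varepsilon}|\xi_n|$ has all moments for every $\varepsilon>0$. Such bounds can be multiplied. If they hold uniformly over polynomially many indices, they hold for the maximum.

For $s<d$ and $0<\sigma\le1$ one checks that $\phi_{s+1}(\sigma)<\chi_s(\sigma)<\phi_s(\sigma)<\chi_s(\sigma/2)$. Hence
$$\max(\beta_{s+1},\beta_s/2)<\alpha_s<\beta_s. \tag{2.2}$$
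The roots of $\phi_s=1$ in $\Re z>0$ are simple, since $\Re(\phi_s'/\phi_s)<0$ there.

### 2.2 The splitting operator

Cut $[0,1]$ at a uniform point. Let $\ell$ be the length of the piece containing $y$, and let $y'$ be the relative position of $y$ in that piece. Define
$$P_zf(y)=\mathbb E[\ell^zf(y')]=\int_y^1u^zf\Big(\frac yu\Big)du+\int_0^y(1-u)^zf\Big(\frac{y-u}{1-u}\Big)du .$$
For $\Re z>-1$, direct integration on $(0,1)$ gives
$$P_zh_z=\frac2{z+2}h_z,\qquad\int_0^1P_zf=\frac2{z+2}\int_0^1f. \tag{2.3}$$
For $0<\Re z\le1$ put $\pi_zf=h_z\int_0^1f\big/\int_0^1h_z$. This projection commutes with $P_z$. Since $\int_0^1h_z=\Gamma(z/2+1)^2/\Gamma(z+2)$, Stirling's formula gives $\|\pi_z\|\le C(1+|z|)$.

**Lemma 2.1.** *For $\sigma=\Re z\in(0,1]$, $k\ge0$ and bounded Borel $f$,*
$$|P_z^k(1-\pi_z)f(y)|\le C(1+|z|)^2\|f\|\min\Big\{\frac1{(\sigma+1)^k},\ \Big(\frac2{\sigma+3}\Big)^k\frac1{w(y)}\Big\}.$$

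*Proof.* It suffices to bound $P_z^kf$ when $\int f=0$, with one factor $1+|z|$. The case $k=0$ is trivial. So are the endpoints, where $P_zf=f/(z+1)$.

Let $\Phi(y)=\int_0^yf$. Then $|\Phi|\le2\|f\|w\le2\|f\|h_{\sigma+1}$. By Fubini's theorem and $\Phi(1)=0$,
$$\int_0^yP_zf=P_{z+1}\Phi(y).$$
Thus $P_z^kf$ has integral zero and primitive $\Phi_k=P_{z+1}^k\Phi$.

We claim that $P_{\sigma+1}w\le w/(\sigma+1)$. The first of the two integrals in $P_{\sigma+1}w(y)$ is $y\int_y^1u^{\sigma-1}(u-y)\,du$. Since $u\ge(u-y)/(1-y)$ and $\sigma\le1$, it is at most $y(1-y)^2/(\sigma+1)$. By symmetry the second is at most $y^2(1-y)/(\sigma+1)$, which proves the claim. Together with (2.3) this yields
$$|\Phi_k|\le2\|f\|\min\big\{(\sigma+1)^{-k}w,\ (2/(\sigma+3))^k\big\}.$$

The first integral in $P_z^{k+1}f(y)=P_z\Phi_k'(y)$ equals
$$y^{z+1}\int_y^1u^{-z-2}\Phi_k'(u)\,du=-\frac{\Phi_k(y)}y+(z+2)y^{z+1}\int_y^1u^{-z-3}\Phi_k(u)\,du.$$
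If $|\Phi_k|\le Aw$, its modulus is at most $A(1+|z+2|)$. If $|\Phi_k|\le A$, it is at most $A(1+|z+2|)/y$. The second integral is symmetric. ∎

By (P), the operator $\mathcal P_zf(x)=\mathbb E\sum_{|r|=1,\,r\ni x}|Q_r|^zf(x_r)$, acting on functions on $[0,1]^S$, factorizes:
$$\mathcal P_z=\Big(\frac2{z+1}\Big)^{d-s}P_z^{\otimes s},\qquad\mathcal P_zh_z=\phi_s(z)h_z. \tag{2.4}$$
Lemma 2.1 gives $\|\mathcal P_\sigma^k1\|\le C\phi_s(\sigma)^k$ for $0<\sigma\le1$.

### 2.3 A priori bounds

Define
$$L_n=1+\sup_Q\frac{|N_n(Q)-n|Q||}{\sqrt{1+n|Q|}},\qquad W_\sigma^S(x)=\sum_{v\ni x}|Q_v|^\sigma,$$
where $Q$ ranges over all products of subintervals of $[0,1]$. Note that $n_v\le2L_n$ whenever $t_v<1$.

**Lemma 2.2.** *Let $1\le s=|S|\le d$.*

(a) *If a function $\Xi$ of the sequence $(X_j)$ has all moments, so does $\sup_v|Q_v|^\varepsilon|\Xi^v|$ for every $\varepsilon>0$.*

(b) *$L_n\prec1$.*

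(c) *$\|W_\sigma^S\|$ has all moments if $\sigma>\beta_s$.*

(d) *$\|C_n^S\|\prec n^{\beta_s}$.*

*Proof.* (a) Bound the $p$th power of the supremum by the sum of the $p$th powers. Then use (B) and (2.1) with $\varepsilon p>1$.

(b) For a fixed box the ratio is bounded in every $L^p$, by the moment bounds for binomial variables. Every box lies between two boxes with corners in $n^{-1}\mathbb Z^d$ whose volumes differ by $O(1/n)$. There are polynomially many such boxes.

(c) We may assume $\sigma\le1$. The function $f=\mathbb EW_\sigma^S=\sum_k\mathcal P_\sigma^k1$ is bounded. The variable $W_\sigma^S(x)-f(x)$ is the sum over $v\ni x$ of the martingale differences
$$|Q_v|^\sigma(1-f(x_v))+\sum_{r:\,vr\ni x}|Q_{vr}|^\sigma f(x_{vr}).$$
These are $O(|Q_v|^\sigma)$, and $W_{2\sigma}^S\le W_\sigma^S$. Burkholder's inequality gives
$$\|W_\sigma^S(x)\|_p\le C+C_p\|W_\sigma^S(x)\|_{p/2}^{1/2}.$$
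By induction, all moments of $W_\sigma^S(x)$ are bounded uniformly in $x$.

Now let $\beta_s<\sigma'<\sigma$, and let $\Gamma_j$ be the grid of mesh $2^{-j-2}$ in $[0,1]^S$. If $v\ni x$ and $|Q_v|\ge2^{-j-1}$, all sides of $Q_v$ are at least $2^{-j-1}$. So $Q_v^S$ contains a corner of the grid cube containing $x$. Sorting the cells by volume, we get
$$\|W_\sigma^S\|\le C\sum_{j\ge0}2^{-j(\sigma-\sigma')}\max_{\Gamma_j}W_{\sigma'}^S .$$
The maximum has $L^p$ norm $O(2^{js/p})$, so the series converges in $L^p$ for large $p$.

(d) At most $n^\sigma\|W_\sigma^S\|$ nodes $v\ni x$ have $t_v\ge1$. Every other node counted by $C_n^S(x)$ lies in a subtree of size at most $2L_n$ rooted at a child of one of these. Apply (b) and (c). ∎

From now until the end of Section 5, fix $S$ with $1\le s<d$ and drop the indices $s$ and $S$. By (2.2) and continuity, we can fix $\gamma<\alpha$ so close to $\alpha$ that:

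- $\gamma>\max(\beta_{s+1},\beta/2)$;
- $\phi=1$ has no root with $\gamma\le\Re z<\alpha$;
- for all $\sigma\in[\gamma,1]$,
$$\chi(\sigma)\,\frac{\sigma+2}{2\sigma+2}<1\quad\text{and}\quad\chi(\sigma)\,\frac{2\sigma+2}{\sigma+3}<1. \tag{2.5}$$

For $z\in\Lambda\cup\{\alpha\}$, $N\ge0$ and $t>0$ we have $|N^z-t^z|\le C|N-t|\,t^{\Re z-1}$. Since $\beta-1/2<\gamma$, it follows that
$$|n_v^z-t_v^z|\le CL_nt_v^\gamma\qquad\text{if }t_v\ge1. \tag{2.6}$$

**Lemma 2.3.** *Suppose that $\sum_{\lambda\in\Lambda}|c_\lambda|\le\Xi$ and that, for all integers $N\ge0$, we have $0\le f(N)\le N$ and $|f(N)-\sum c_\lambda N^\lambda|\le\Xi N^\alpha$. Then*
$$\Big|f(n_v)-\sum c_\lambda t_v^\lambda\Big|\le C\,\Xi\,(t_v^\alpha+L_nt_v^\gamma)+2L_n\mathbf 1_{\{n_v\ge1\}} .$$

*Proof.* If $t_v\ge1$, use (2.6). Otherwise $f(n_v)\le2L_n\mathbf 1_{\{n_v\ge1\}}$ and $|t_v^\lambda|\le t_v^\alpha$. ∎

## 3 The mean cost of partial match queries

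We handle three counts at once. Either $C_n=C_n^S$ and $K_\lambda=K_{s,\lambda}$, or $S=\{i\}$, $C_n$ is one of the one-sided counts $Y_n^{i,\pm}(\cdot,[0,1]^{d-1})$, and $K_\lambda=K_{1,\lambda}/2$. Let $m(n,x)=\mathbb EC_n(x)$, interpolated linearly to real $t\ge0$.

**Proposition 3.1.** *Uniformly in $t\ge1$ and $x\in[0,1]^S$,*
$$\Big|m(t,x)-\sum_{\lambda\in\Lambda}K_\lambda t^\lambda h_\lambda(x)\Big|\le Ct^\gamma+C\sum_{i\in S}\min\Big\{t^\alpha h_\alpha(x^{(i)}),\ \frac{t^\gamma}{w(x_i)}\Big\}.$$
*In particular the left-hand side is $O(t^\alpha)$.*

*Proof.* **Step 1: a renewal equation.** The increment $m(n+1,x)-m(n,x)$ is the expected volume of the set of positions at which $X_{n+1}$ would be counted. This set shrinks as the partition is refined. So $m(\cdot,x)$ is concave, nondecreasing and 1-Lipschitz, and it vanishes at $0$. Consequently
$$|m(N,x)-m(t,x)|\le|N-t|\,m(t,x)/t .$$
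Also $m(t,x)\le C\min(t,t^{\beta+\varepsilon})$, by Lemma 2.2(d).

Put $\mathcal Pf(t,x)=\mathbb E\sum_{|r|=1,\,r\ni x}f(t|Q_r|,x_r)$ and $g=m-\mathcal Pm$. For $t\ge1$ and $n=\lceil t\rceil$, the decomposition at the root gives
$$g(t,x)=O(1)+\mathbb E\sum_{|r|=1,\,r\ni x}\big(m(n_r,x_r)-m(t_r,x_r)\big).$$
Each difference is at most $CL_nn^{\max(\beta+\varepsilon-1/2,\,0)}$ in modulus. As $\max(\beta-1/2,0)<\beta/2$, we obtain, for all $t>0$,
$$|g(t,x)|\le C\min(t,t^{\beta/2}).$$

**Step 2: Mellin inversion.** Write $f^*(z)=\int_0^\infty f(t,\cdot)t^{-z-1}dt$. The transform $g^*$ is analytic in $\beta/2<\Re z<1$, and bounded on closed substrips. For $\beta<\Re z<1$ we have $m^*=g^*+\mathcal P_zm^*$, and therefore $m^*=\sum_k\mathcal P_z^kg^*$.

Let $q=2s+2$ and $G(z)=\mathcal P_z^qg^*(z)$. Since $s<d$, we have $\|\mathcal P_z\|\le C/(1+|z|)$. So $\|G(z)\|=O((1+|z|)^{-q})$ on closed substrips. Moreover $m-\mathcal P^qm=\sum_{j<q}\mathcal P^jg=O(t^{\beta/2})$.

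For $J\subseteq S$, let $\pi_z^J$ act as $1-\pi_z$ on the coordinates in $J$ and as $\pi_z$ on the others. These operators sum to the identity. Mellin inversion gives, for $\beta<\sigma<1$,
$$m(t,\cdot)=O(t^{\beta/2})+\sum_{J\subseteq S}\frac1{2\pi\mathrm i}\int_{\Re z=\sigma}t^z\sum_{k\ge0}\mathcal P_z^k\pi_z^JG(z)\,dz. \tag{3.1}$$
Applying Lemma 2.1 in each coordinate costs at most a factor $(1+|z|)^{2s}$. Hence the integrands below are $O(|z|^{-2})$, which justifies the contour shifts.

If $J=\emptyset$, the series equals $\pi_z^\emptyset G(z)/(1-\phi(z))$, a multiple of $h_z$. Moving the line to $\Re z=\gamma$ gives $\sum_{\lambda\in\Lambda}K'_\lambda t^\lambda h_\lambda+O(t^\gamma)$, for some constants $K'_\lambda$.

If $|J|\ge2$, Lemma 2.1 gives, with $\sigma=\Re z$,
$$\|\mathcal P_z^k\pi_z^J\|\le C(1+|z|)^{2s}\Big(\chi(\sigma)\frac{\sigma+2}{2\sigma+2}\Big)^k.$$
By (2.5) we can move the line to $\Re z=\gamma$, and the contribution is $O(t^\gamma)$.

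If $J=\{i\}$, write $\pi_z^JG(z)(x)=h_z(x^{(i)})\,G_i(z)(x_i)$, where $\int_0^1G_i(z)=0$. We have $h_z(x^{(i)})=h_1(x^{(i)})^z$. The contribution is therefore $F_i\big(t\,h_1(x^{(i)}),x_i\big)$, where $F_i(0,\cdot)=0$ and
$$F_i(t,y)=\frac1{2\pi\mathrm i}\int_{\Re z=\sigma}t^z\sum_{k\ge0}\mu(z)^kP_z^kG_i(z)(y)\,dz,\qquad\mu(z)=(z+1)\chi(z).$$
Here $|\mu(z)|\le\mu(\Re z)$. The two bounds of Lemma 2.1 and (2.5) give, for all $t>0$,
$$|F_i(t,y)|\le C_\sigma t^\sigma\quad(\alpha<\sigma<1),\qquad|F_i(t,y)|\le C_\sigma\frac{t^\sigma}{w(y)}\quad(\gamma\le\sigma<1). \tag{3.2}$$

**Step 3: the critical exponent.** We show that the first bound in (3.2) also holds for $\sigma=\alpha$.

Write $\mu(z)=2^{d-s}\mathbb EV^z$, where $V$ is a product of $d-s$ uniform variables and $s-1$ variables with density $2v$ on $[0,1]$, all independent. Separating the term $k=0$ gives
$$F_i(t,y)=O(t^\gamma)+2^{d-s}\,\mathbb EF_i(tV\ell,y'), \tag{3.3}$$
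with $(\ell,y')$ as in Section 2.2, independent of $V$.

Let $u=2-h_\alpha$ on $[0,1]$, so that $1\le u\le2$. We have $P_\alpha1\le\frac1{\alpha+1}+2w$, and hence
$$P_\alpha u-\frac u{\alpha+1}\le4w-\Big(\frac2{\alpha+2}-\frac1{\alpha+1}\Big)w^{\alpha/2}.$$
The right-hand side is nonpositive where $w\le w_0$, for some $w_0>0$.

Let $a(t)$ be the supremum of $|F_i(t',y)|/(t'^\alpha u(y))$ over $0<t'\le t$ and $y\in[0,1]$. It is finite by (3.2). Where $w(y)>w_0$, the ratio is at most a constant $C_0$, by the second bound in (3.2) with $\sigma=\alpha$. Where $w(y)\le w_0$ and $t/2<t'\le t$, we use (3.3) and $\mu(\alpha)=\alpha+1$. They bound the ratio by
$$Ct^{\gamma-\alpha}+\frac{\mathbb E[V^\alpha a(tV)]}{\mathbb EV^\alpha}\le Ct^{\gamma-\alpha}+(1-c)a(t)+c\,a(t/2),$$
where $c=\mathbb E[V^\alpha;V\le1/2]/\mathbb EV^\alpha>0$. Consequently
$$a(t)\le\max\{C_0,\ a(t/2)+Ct^{\gamma-\alpha}/c\}.$$
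Iterating along powers of $2$ shows that $a$ is bounded. This proves the proposition with $K'_\lambda$ in place of $K_\lambda$.

**Step 4: the constants.** Since $\int_0^1F_i(t,y)\,dy=0$,
$$\bar m_n:=\int m(n,x)\,dx=\sum_\lambda K'_\lambda n^\lambda\int h_\lambda+O(n^\gamma). \tag{3.4}$$
This relation determines the $K'_\lambda$. By reflection, a one-sided count has half the integrated mean of the full count. So it remains to treat $C_n^S$, for which the computation is classical (compare [6, 2]).

The decomposition at the root gives $\bar m_{n+1}=1+2^{d-s}\mathbb E\,\bar m_{\mathrm{Bin}(n,V')}$, where $2^{d-s}\mathbb EV'^z=\phi(z)$. Write $\bar m_n=\sum_{k=1}^n\binom nk(-1)^{k-1}A(k)$. Then $A(1)=1$ and $A(k+1)=(1-\phi(k))A(k)$. This sequence is interpolated by
$$A(z)=\frac1{1-\phi(z)}\prod_{j\ge1}\frac{1-\phi(j)}{1-\phi(z+j)} .$$
In $\Re z\ge\gamma$, the function $A$ is bounded at infinity, and its only singularities are simple poles at the points of $\Lambda$. For such a function, Rice's formula [15] gives
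$$\bar m_n=-\sum_{\lambda\in\Lambda}\Gamma(-\lambda)\,\mathrm{Res}_\lambda(A)\,n^\lambda+O(n^\gamma).$$
Comparing with (3.4) yields (1.1). ∎

## 4 Uniform expansions for partial match queries

### 4.1 Construction of the limit processes

For $\lambda\in\Lambda$, $i\in S$ and $\zeta\in\{0,1\}$, define
$$Z_{\lambda,k}(x)=\sum_{|v|=k,\ v\ni x}|Q_v|^\lambda h_\lambda(x_v),\qquad M_k^{i,\zeta}(x^{(i)})=\sum_{|v|=k,\ v\ni(\zeta,x^{(i)})}|Q_v|^\alpha h_\alpha(x_v^{(i)}),$$
where $(\zeta,x^{(i)})$ is the point with $i$th coordinate $\zeta$. Both are martingales in $k$. For the first this follows from (2.4). For the second it follows from (2.3), $P_\alpha1(\zeta)=1/(\alpha+1)$ and $\chi(\alpha)=1$.

**Lemma 4.1.** *These martingales converge uniformly, almost surely and in every $L^p$. For some $\eta>0$, the supremum over $k$ of their $\eta$-Hölder norms has all moments.*

*Proof.* If $Q_v^j$ has endpoints $l_j<r_j$, the summand of $Z_{\lambda,k}$ equals
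$$|Q_v^{S^c}|^\lambda\prod_{j\in S}\big((x_j-l_j)_+(r_j-x_j)_+\big)^{\lambda/2}.$$
It is bounded by $|Q_v|^\alpha$, and it is $\alpha/2$-Hölder with a deterministic constant. Let $\Delta_v$ be the sum of the summands of the children of $v$, minus that of $v$. Interpolating between the two bounds,
$$|\Delta_v(x)-\Delta_v(x')|\le C|x-x'|^{(\alpha-\gamma)/2}|Q_v|^\gamma\big(\mathbf 1_{\{v\ni x\}}+\mathbf 1_{\{v\ni x'\}}\big).$$
Since $2\gamma>\beta$, Burkholder's inequality and Lemma 2.2(c) give, uniformly in $k$,
$$\|Z_{\lambda,k}(x)-Z_{\lambda,k}(x')\|_p\le C_p|x-x'|^{(\alpha-\gamma)/2}.$$
They also give $\|Z_{\lambda,k}(x)\|_p\le C_p$.

By Kolmogorov's criterion, the Hölder norms with $\eta=(\alpha-\gamma)/4$ are bounded in every $L^p$. They form a submartingale, so Doob's inequality controls their supremum. Equicontinuity then turns almost sure convergence on a countable dense set into uniform convergence. The proof for $M_k^{i,\zeta}$ is the same. ∎

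Let $Z_\lambda=\lim_kZ_{\lambda,k}$. It has mean $h_\lambda$, vanishes on the boundary of $[0,1]^S$, and satisfies, for every $k$,
$$Z_\lambda(x)=\sum_{|v|=k,\ v\ni x}|Q_v|^\lambda Z_\lambda^v(x_v). \tag{4.1}$$

### 4.2 The upper bound

Put $E_n=C_n-\sum_{\lambda\in\Lambda}K_\lambda n^\lambda Z_\lambda$.

**Proposition 4.2.** *The variable $\sup_nn^{-\alpha}\|E_n\|$ has all moments.*

*Proof.* **Step 1: reduction to a grid.** Fix $p>1/\alpha$ and a large integer $q$. Let $\Gamma_n$ be the grid of mesh $n^{-q}$ in $[0,1]^S$.

Outside an event of probability $O(n^{2-q})$, the numbers $0,1,X_{1,i},\dots,X_{n,i}$ are more than $n^{-q}$ apart for each $i$. In that case every $x$ has a grid neighbour at which $C_n$ takes the same value. Using $C_n\le n$ and Lemma 4.1, and taking $q=q(p)$ large enough, we get
$$\|E_n\|\le\max_{\Gamma_n}|E_n|+\xi_n,\qquad\sup_n\|\xi_n\|_p<\infty. \tag{4.2}$$
Note that $\sup_nn^{-\alpha}\xi_n\in L^p$, because $p\alpha>1$.

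**Step 2: a martingale decomposition.** Fix $n$ and $x$. Let $\psi_v\in\{0,1\}$ be the contribution of $v$ to $C_n(x)$. Define
$$J_v=\mathbf 1_{\{v\ni x\}}\Big(m(n_v,x_v)-\sum_\lambda K_\lambda t_v^\lambda h_\lambda(x_v)\Big),\qquad D_v=\psi_v+\sum_rJ_{vr}-J_v .$$
By (B) and (2.4), the $D_v$ are martingale differences. Set
$$H_{n,k}(x)=\sum_{|v|<k}\psi_v+\sum_{|v|=k}J_v=J_\varnothing+\sum_{|v|<k}D_v .$$
For $k\ge n$ this equals $C_n(x)-\sum K_\lambda n^\lambda Z_{\lambda,k}(x)$. Therefore, for every $k$,
$$E_n(x)=H_{n,k}(x)+\sum_{|v|\ge k}D_v .$$

Proposition 3.1 and Lemma 2.3 give $|D_v|\le C\mathbf 1_{\{v\ni x\}}\big(t_v^\alpha+L_nt_v^\gamma+L_n\mathbf 1_{\{n_v\ge1\}}\big)$. Hence
$$\sum_{|v|\ge k}|D_v|^2\le C\Big(n^{2\alpha}\max_{|v|=k}|Q_v|^{2(\alpha-\gamma)}+L_n^2n^{2\gamma}\Big)\|W_{2\gamma}\|+CL_n^2\|C_n^S\|. \tag{4.3}$$
Take $k=0$, and recall that $J_\varnothing=O(n^\alpha)$. Burkholder's inequality and Lemma 2.2 give $E_n(x)\prec n^\alpha$, uniformly in $x$. By (4.2),
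$$\|E_n\|\prec n^\alpha. \tag{4.4}$$
It remains to remove the factor $n^\varepsilon$ hidden in this bound.

**Step 3: a good event.** Let $b=4d+4$. Let $\Omega_k$ be the event that

- $\sum_{|v|=k}|Q_v|^2\le(2/3)^k$, and
- for each $i$, distinct endpoints of the intervals $Q_v^i$, $|v|=k$, are at least $2^{-bk}$ apart.

By (2.1), the first condition fails with probability at most $(2/3)^k$. For the second, note that the cut made at a node $u$ with $|u|<k$ is uniform on $Q_u^i$, given the earlier cuts. It falls within $\varepsilon$ of a given earlier endpoint with probability at most
$$\sqrt{2\varepsilon}\ \mathbb E|Q_u^i|^{-1/2}\le2^k\sqrt{2\varepsilon}.$$
There are $O(2^{2dk})$ pairs of endpoints, so $\mathbb P(\Omega_k^c)\le C(2/3)^k$.

Fix $\delta>0$ with $(b+d)\delta<\alpha-\gamma$, and take $k=k(n)=\lfloor\delta\log_2n\rfloor$. Then
$$\sup_nn^{-\alpha}\|E_n\|\mathbf 1_{\Omega_{k(n)}^c}\le\Big(\sup_nn^{-\alpha-\varepsilon}\|E_n\|\Big)\sup_k2^{\varepsilon(k+1)/\delta}\mathbf 1_{\Omega_k^c}.$$
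By (4.4), this lies in $L^p$ once $\varepsilon$ is small.

The event $\Omega_k$ is known before generation $k$ is explored, and on it $\max_{|v|=k}|Q_v|\le(2/3)^{k/2}$. So (4.3) and Burkholder's inequality give, for some $\eta'>0$,
$$\mathbf 1_{\Omega_k}\max_{\Gamma_n}|E_n-H_{n,k}|\prec n^{\alpha-\eta'}. \tag{4.5}$$

**Step 4: the first $k$ generations.** For all $v$ and $z\in\Lambda\cup\{\alpha\}$ we have $|n_v^z-t_v^z|\le CL_nn^\gamma$. For $|v|=k$ and $v\ni x$, Proposition 3.1 therefore gives
$$|J_v|\le C2^{bk}L_nn^\gamma+Cn^\alpha\sum_{i\in S}|Q_v|^\alpha h_\alpha(x_v^{(i)})\,\mathbf 1_{\{w(x_{v,i})<2^{-bk-2}\}}.$$
If the $i$th indicator equals one, then $x_i$ is at distance less than $2^{-bk-1}$ from an endpoint of $Q_v^i$. On $\Omega_k$, this endpoint is the same for all such $v$.

The common endpoint is $0$, $1$, or the cut made at a unique node $u$. In the last case, all these $v$ descend from children of $u$ and touch a face of the corresponding child cell. So in every case the sum over $v$ of the $i$th terms is bounded by at most $2^d$ rescaled copies of the boundary martingales. That is, it is at most $2^d\Theta$, where
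$$\Theta=\sup_{u\in\mathbb T}|Q_u|^\alpha\bar M^u,\qquad\bar M=\sum_{i,\zeta}\sup_k\|M_k^{i,\zeta}\|.$$
The variable $\Theta$ has all moments, by Lemmas 4.1 and 2.2(a). There are $O(2^{dk})$ nodes in generations up to $k$, so on $\Omega_k$,
$$\|H_{n,k}\|\le CL_nn^{\gamma+(b+d)\delta}+C\Theta n^\alpha.$$
Together with (4.2) and (4.5), this shows that $\sup_nn^{-\alpha}\|E_n\|\mathbf 1_{\Omega_{k(n)}}\in L^p$. ∎

### 4.3 The lower bound

**Proposition 4.3.** *For $i\in S$, almost surely $\liminf_nn^{-\alpha}\sup_{x:\,x_i=0}C_n^S(x)>0$.*

*Proof.* Put $\omega_v=\mathbf 1_{\{0\in Q_v^i\}}|Q_v^{S\setminus\{i\}}|$ and
$$\Sigma_n=\sum_{v\in T_n}\omega_v=\int C_n^S(0,x^{(i)})\,dx^{(i)} .$$
We show that $\liminf n^{-\alpha}\Sigma_n>0$. Note that $\Sigma_n\to\infty$, because each generation has total weight at least one.

Integrating $M_k^{i,0}$ shows that $\sum_{|v|=k}\omega_v|Q_v|^\alpha$ converges in $L^1$ to some $M\ge0$ with mean one. This limit satisfies $M=\sum_{|r|=1}\omega_r|Q_r|^\alpha M^r$, and exactly $2^{d-1}$ of the weights are positive. Hence $\mathbb P(M=0)=\mathbb P(M=0)^{2^{d-1}}$, and so $M>0$ almost surely.

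Let $\partial T_n$ be the set of nodes outside $T_n$ whose parent is in $T_n$. Put
$$p_n=\mathbb E[\Sigma_{n+1}-\Sigma_n\mid X_1,\dots,X_n]=\sum_{v\in\partial T_n}\omega_v|Q_v| .$$
By the recursion for $M$ and Hölder's inequality,
$$\mathbb E[M\mid X_1,\dots,X_n]=\sum_{v\in\partial T_n}\omega_v|Q_v|^\alpha\le p_n^\alpha\,(2^d\Sigma_n)^{1-\alpha}. \tag{4.6}$$
The left-hand side tends to $M>0$. So there is a random $c>0$ with $p_j\ge c\,\Sigma_j^{1-1/\alpha}$ for all large $j$.

The martingale $\Sigma_n-\sum_{j<n}p_j$ has predictable variation at most $\sum_{j<n}p_j$, and $\Sigma_n\to\infty$. The strong law for martingales therefore gives $\Sigma_n\sim\sum_{j<n}p_j$. Since $\Sigma_j$ is nondecreasing, eventually $\Sigma_n\ge\frac c2\,n\,\Sigma_n^{1-1/\alpha}$, which is the claim. ∎

## 5 Constrained partial match queries

For a closed box $R=\prod_{j\notin S}[a_j,b_j]$, let $Y_n(x,R)$ be the number of nodes counted by $C_n(x)$ whose point has its free coordinates in $R$. Define the continuous fields
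$$\mathcal Y_{\lambda,k}(x,R)=\sum_{|v|=k,\ v\ni x}|Q_v|^\lambda Z_\lambda^v(x_v)\,\nu_\lambda(R_v), \tag{5.1}$$
where $R_v$ is the rescaled image of $R\cap Q_v^{S^c}$.

**Proposition 5.1.** *The fields $\mathcal Y_{\lambda,k}$ converge uniformly, almost surely and in every $L^p$. The limit $\mathcal Y_\lambda$ is continuous, has mean $h_\lambda(x)\nu_\lambda(R)$, and vanishes when $x$ is on the boundary of $[0,1]^S$. Moreover*
$$\sup_nn^{-\alpha}\Big\|Y_n-\sum_{\lambda\in\Lambda}K_\lambda n^\lambda\mathcal Y_\lambda\Big\|$$
*has all moments. When $C_n=C_n^S$, the same holds with $O_n(\{x\}\times R)$ in place of $Y_n(x,R)$.*

*Proof.* Let $\mathcal B=\mathcal B(x,R)$ be the set of $v\ni x$ such that $Q_v^j$ contains $a_j$ or $b_j$ for some $j\notin S$. It contains the root and is closed under taking ancestors. If $v\ni x$ and $v\notin\mathcal B$, then $Q_v^{S^c}$ is either contained in $R$ or disjoint from it. Let $\mathcal I$ be the set of nodes of the first kind whose parent is in $\mathcal B$.

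Every node of $\mathcal B$ meets one of $2(d-s)$ flats of codimension $s+1$. Hence
$$U_n:=\sum_{j\notin S}\|C_n^{S\cup\{j\}}\|\prec n^{\beta_{s+1}}$$
satisfies $\#\{v\in\mathcal B\cup\mathcal I:n_v\ge1\}\le CU_n$ for all $x$ and $R$.

Set $\Xi=\sup_Nn_0(N)+\sum_\lambda(1+|K_\lambda|)\|Z_\lambda\|$, where $n_0(N)=N^{-\alpha}\|E_N\|$. It has all moments by Section 4. Choose $\varepsilon>0$ with $\gamma-\varepsilon>\beta_{s+1}$. Then
$$\Theta':=\sup_{x,R}\sum_{v\in\mathcal B\cup\mathcal I}\Xi^v|Q_v|^\gamma\le C\sup_v\big(|Q_v|^\varepsilon\Xi^v\big)\sum_{j\notin S}\|W_{\gamma-\varepsilon}^{S\cup\{j\}}\|$$
has all moments, by Lemma 2.2. We may thus define
$$\mathcal Y_\lambda(x,R)=\sum_{v\in\mathcal I}|Q_v|^\lambda Z_\lambda^v(x_v).$$
By (4.1), the terms with $|v|\le k$ are reproduced exactly in (5.1). The remaining terms of both sums come from nodes of $\mathcal B\cup\mathcal I$ of generation at least $k$. Therefore
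$$\|\mathcal Y_{\lambda,k}-\mathcal Y_\lambda\|\le C\,\Theta'\max_{|v|=k}|Q_v|^{\alpha-\gamma}.$$
By (2.1) this tends to zero almost surely, and then in every $L^p$ by domination. Continuity and the boundary values follow.

By (B) and (P), the mean of (5.1) factorizes over the coordinates. A coordinate $i\in S$ contributes
$$P_\lambda^kh_\lambda(x_i)=\Big(\frac2{\lambda+2}\Big)^kh_\lambda(x_i).$$
A coordinate $j\notin S$ contributes
$$\frac{\int_{a_j}^{b_j}P_{\lambda-1}^kh_{\lambda-1}}{\int_0^1h_{\lambda-1}}=\Big(\frac2{\lambda+1}\Big)^k\nu_\lambda([a_j,b_j]).$$
As $\phi(\lambda)=1$, the product equals $h_\lambda(x)\nu_\lambda(R)$ for every $k$.

Finally, $Y_n(x,R)=\sum_{v\in\mathcal I}C_{n_v}^v(x_v)+O(U_n)$. When $C_n=C_n^S$, the same formula holds for $O_n(\{x\}\times R)$. Apply Lemma 2.3 to each $v\in\mathcal I$, with $f(N)=C_N^v(x_v)$ and $c_\lambda=K_\lambda Z_\lambda^v(x_v)$. This gives
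$$\Big\|Y_n-\sum_\lambda K_\lambda n^\lambda\mathcal Y_\lambda\Big\|\le C\,\Theta'(n^\alpha+L_nn^\gamma)+CL_nU_n,$$
and likewise for $O_n$. Since $\beta_{s+1}<\gamma<\alpha$, the proof is complete. ∎

## 6 Proofs of the main results

*Proof of Theorem 1.4.* Proposition 5.1 gives everything except the lower bound. For that, take $R=[0,1]^{S^c}$ and $x_i=0$. All the fields $\mathcal Y_\lambda^S$ vanish there, so Proposition 4.3 applies. ∎

*Proofs of Theorems 1.1 and 1.2.* Define $\mathcal F_\lambda$ by (1.2). Apply Proposition 5.1 to the $2d$ one-sided counts in Lemma 1.6. The error in that lemma is $\prec n^{\beta_2}$, and $\beta_2<\alpha_1$. This gives the upper bound in Theorem 1.2.

For $B=\{0\}\times[0,1]^{d-1}$, all the $\mathcal F_\lambda(B)$ vanish and $N_n(B)=0$. Proposition 4.3 gives the lower bound.

By Lemma 2.2(b), $\|N_n-n\mathrm{Vol}\|\prec n^{1/2}$. The numbers $1/2$, $\alpha_1$ and $\Re\lambda$ for $\lambda\in\Lambda_1\setminus\{\beta_1\}$ are all smaller than $\beta_1$. Theorem 1.1 follows. ∎

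*Proof of Corollary 1.3.* Part 1 is immediate from Theorem 1.1.

We next show that $\Lambda_1=\{\beta_1\}$ for $d\le67$. Suppose $\lambda\in\Lambda_1$ has $\Im\lambda>0$, and write $\tau=\lambda+1=|\tau|e^{\mathrm i\vartheta}$ with $0<\vartheta<\pi/2$. Then $(\tau+1)\tau^{d-1}=2^d$. Since $0<\arg(\tau+1)<\vartheta$, comparing arguments gives $\vartheta>2\pi/d$. Since $\Re\tau<2$, we also have $|\tau+1|\ge\frac32\Re\tau$. Therefore
$$(\Re\tau)^d\le\tfrac23\,2^d\cos^{d-1}\vartheta\le\tfrac23\,2^de^{-2\pi^2(d-1)/d^2}.$$
For $d\le67$ we have $2\pi^2(d-1)/d^2>0.29>\log(4/3)$. So $(\Re\tau)^d<2^{d-1}$, which contradicts $\Re\lambda\ge\alpha_1$.

Part 2 now follows from $\alpha_1=\sqrt2-1<1/2$ and Donsker's theorem for the empirical process indexed by rectangles. Part 3 follows from $\alpha_1\ge2^{2/3}-1>1/2$.

For part 4, substitute $\tau=2e^{u/d}$. The equation becomes $e^u(1+\frac12e^{-u/d})=1$. By Hurwitz's theorem it has a root $u_d\to2\pi\mathrm i-\log(3/2)$ as $d\to\infty$. The corresponding $\lambda$ satisfies
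$$\Re\lambda=1-\frac{2\log(3/2)+o(1)}d,\qquad\text{whereas}\qquad\alpha_1=1-\frac{2\log2+o(1)}d .$$
So $\lambda\in\Lambda_1$ for large $d$. Its field has nonzero mean by (1.1), (1.2) and Theorem 1.4. ∎

*Proof of Proposition 1.5.* Split (5.1) at the root and let $k\to\infty$. This shows that each face term of (1.2) satisfies (1.3) pathwise. Indeed, the new faces created by clipping $B$ to $Q_r$ lie on the boundary of $Q_r$ and contribute zero.

Conversely, let $\mathcal G$ be a solution with mean function $\varrho$. Iterating (1.3) shows that $\mathcal G$ has the law of
$$B\mapsto\sum_{|v|=k,\ Q_v\cap B\ne\emptyset}|Q_v|^{\beta_1}\mathcal G^{(v)}(B_v),$$
where the $\mathcal G^{(v)}$ are independent copies, independent of the cells. Replace each $\mathcal G^{(v)}$ by $\varrho$. At any fixed $B$, the resulting change has second moment at most
$$\mathbb E\|\mathcal G\|^2\Big(\frac2{2\beta_1+1}\Big)^{dk},$$
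which tends to zero because $\beta_1>1/2$. Hence $\varrho$ determines the finite-dimensional distributions of $\mathcal G$. ∎

## 7 Orthogonal range queries in random $k$-d trees

In the $k$-d tree, a node at depth $j$ cuts its cell only in coordinate $1+(j\bmod d)$. Costs are defined as before, by counting the occupied nodes whose cell meets the query.

**Theorem 7.1.** *Theorems 1.1, 1.2 and 1.4 and parts 1–3 of Corollary 1.3 hold for $k$-d trees in every dimension $d\ge2$, with the same exponents. The constants $K_{s,\lambda}$ are replaced by constants $K_{S,\lambda}$ that depend on the set $S$, and $K_{S,\beta_s}>0$. In (1.2), the $i$th summand has weight $K_{\{i\},\lambda}/2$.*

*Proof.* Index the nodes at depths divisible by $d$ by $\mathbb T$. Attach to each $v\in\mathbb T$ the block of $2^d-1$ nodes formed by $v$ and its descendants in the next $d-1$ levels.

Along a path through a block, each coordinate is cut exactly once, at an independent uniform position. So (P) holds. Property (B) holds if exploring $v$ reveals the points of its block and the sizes of the subtrees rooted in it or just below it. The proofs above use the joint law of sibling cells only in the places listed below. They apply with the following changes.

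- A block contributes at most $2^d$ to any count, and contributes nothing unless $n_v\ge1$ and $Q_v$ meets the query. In Section 4.2, $\psi_v$ is the contribution of the block. This changes only constants.
- Lemma 1.6 and the concavity argument in Section 3 are applied to the binary tree itself.
- Steps 1–3 of Proposition 3.1 define the constants $K_{S,\lambda}$. Reflection again gives the factor $1/2$ for the one-sided counts. By [14], the mean cost of a uniform partial match query is asymptotic to a positive multiple of $n^{\beta_s}$, so (3.4) gives $K_{S,\beta_s}>0$.
- In Steps 3 and 4 of Proposition 4.2, there are fewer than $2^{dk}$ cuts above generation $k$. A cut of coordinate $i$ in the block of $u$ is uniform on $Q_u^i$, given the earlier cuts. The cells of generation $k$ having this cut as an endpoint descend from children of $u$ that also have it as an endpoint.
- In Proposition 4.3, take $T_n$ and $\partial T_n$ in the binary tree. A node $v\in\partial T_n$ contributes to $\mathbb E[M\mid X_1,\dots,X_n]$ the amount $\omega_v|Q_v|^\alpha$, multiplied by a constant that depends only on its depth modulo $d$. So the bound (4.6) holds up to a constant factor. ∎

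For $k$-d trees we do not compute the constants $K_{S,\lambda}$, and we do not claim that those with non-real $\lambda$ are nonzero.
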